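\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\rF}{\mathrm F}
\newcommand{\rD}{\mathrm D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\bt}{\mathbf t}
\newcommand{\oG}{\mathrm G}
\newcommand{\oH}{\mathrm H}
\newcommand{\oGb}{\bar{\mathrm G}}
\newcommand{\oPb}{\bar{\mathrm P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the conservation relations]
{A short proof of the conservation relations for
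non-archimedean theta correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 11F27}
\keywords{theta correspondence, first occurrence, conservation
relation, Fourier--Jacobi module}

\begin{document}

\begin{abstract}
We give a short proof of the conservation relations of Sun and Zhu,
for every irreducible dual pair of type I over a non-archimedean local
field of characteristic zero. The proof uses no result on the
reducibility or the composition series of degenerate principal series.
\end{abstract}

\maketitle

\section{Introduction}

The conservation relations were conjectured by Kudla and Rallis and
proved by Sun and Zhu \cite[Theorem 1.10]{SZ}. Our purpose is to derive
them directly from the mixed model of the oscillator representation. We
first recall the statement, in the language of \cite{SZ}.

\subsection{Dual pairs and oscillator representations}

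Let $\rF$ be a non-archimedean local field of characteristic zero, and
let $\psi$ be a non-trivial character of $\rF$. Let $\rD$ be $\rF$, a
quadratic extension of $\rF$, or the quaternion division algebra over
$\rF$, with its standard involution. Fix $\epsilon=\pm1$. The letters
$U,W$ denote $\epsilon$-Hermitian right $\rD$-spaces, and $V,L$ denote
$-\epsilon$-Hermitian left $\rD$-spaces, all finite dimensional and
non-degenerate. We speak of the \emph{orthogonal case} if
$(\rD,\epsilon)=(\rF,1)$, and of the \emph{symplectic case} if
$(\rD,\epsilon)=(\rF,-1)$.

Write $\oG(U)$ for the isometry group of $U$. Let $\oGb(U)$ be its
metaplectic double cover in the symplectic case, and $\oG(U)$ itself
otherwise. The symplectic $\rF$-space $U\otimes V=U\otimes_\rD V$ has a
Heisenberg group $\oH(U\otimes V)$, with the law
$(w,t)(w',t')=(w+w',t+t'+\la w,w'\ra)$.

An \emph{enhanced oscillator representation} is a pair
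$\sigma=(V,\omega)$, where $\omega$ is a smooth representation of
$\oGb(U)\ltimes\oH(U\otimes V)$ whose restriction to $\oH(U\otimes V)$
is irreducible with central character $\psi$. In the symplectic case,
the non-trivial element of the kernel of $\oGb(U)\to\oG(U)$ is required
to act by $(-1)^{\dim V}$. Any representation of $\oGb(U)$ meeting this
requirement is called \emph{genuine} for $\sigma$. We put
$\dim\sigma:=\dim V$ and $\omega_{U,\sigma}:=\omega$.

For each $V$ such an $\omega$ exists, it is unique up to a character of
$\oG(U)$, and its isomorphism class is fixed by $\oG(V)$
(\cite[Chapter 2]{MVW}, \cite{Ku2}). One restricts $\sigma$ to
non-degenerate subspaces of $U$ by the rule
\begin{equation}\label{res}
 \omega_{U_1\oplus U_2,\sigma}=\omega_{U_1,\sigma}\otimes\omega_{U_2,\sigma}.
\end{equation}

\subsection{Witt towers}

Under orthogonal sum and tensor product, the isomorphism classes of
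pairs $(V,\omega)$ form a cancellative monoid. Let $\widehat\CW_U$ be
its Grothendieck group, and call the elements of the monoid
\emph{effective}. An element $\sigma$ is effective exactly when its
underlying virtual space is an actual space. If it is not effective, we
put $\omega_{U,\sigma}:=0$.

Write $\CS$ for spaces of locally constant, compactly supported
functions. Let $\HH\in\widehat\CW_U$ be the hyperbolic plane together
with its Schr\"odinger model $\CS(U)$. Here $\oG(U)$ acts by linear
substitutions and, for a chosen isotropic vector $x\ne0$ of the plane,
$U\otimes x$ acts by translations. A \emph{Witt tower} is a coset of
$\Z\HH$. (In \cite{SZ} only its effective members are kept.) Let
$\rank\sigma$ be the largest integer $r$ for which $\sigma-r\HH$ is
effective.

Put $d:=0,1,2,3,4$ according as the spaces $V$ are symplectic,
quaternionic Hermitian, (skew-)Hermitian over a quadratic extension,
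quaternionic skew-Hermitian, or symmetric. There is a unique anisotropic
space $V^\circ$ of dimension $d$, and every anisotropic $V$ embeds in it
\cite[Chapters 5 and 10]{Sch}.

\subsection{The anti-split tower}

Let $W$ be split, let $\Lambda\subset W$ be a Lagrangian subspace, and
let $\oPb(\Lambda)$ be its stabilizer in $\oGb(W)$. For effective
$\sigma$, there is a non-zero $\Lambda\otimes V$-invariant functional
$\lambda_\Lambda$ on $\omega_{W,\sigma}$, unique up to a scalar. Hence
$\lambda_\Lambda\circ p=\chi_\sigma(p)\lambda_\Lambda$ for a character
$\chi_\sigma$ of $\oPb(\Lambda)$. The rule
$\chi_{\sigma+\sigma'}=\chi_\sigma\chi_{\sigma'}$ defines $\chi_\sigma$
for all $\sigma$. By the formulas of the Schr\"odinger model \cite{Ku2},
$\chi_\HH$ is positive, $\chi_\sigma$ is trivial on unipotent subgroups
(which lift uniquely to the cover), and
\[
 \abs{\chi_\sigma(p)}=\abs{{\det}_\rF(p|_\Lambda)}^{\dim\sigma/2}.
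\]

In the orthogonal case put $\sigma^\circ:=(0,\sgn)$. In the other cases
the same formulas show that, for split $W\neq0$, exactly one pair
$\sigma^\circ=(V^\circ,\omega)$ has a positive character
$\chi_{\sigma^\circ}$. For general $U$, one restricts $\sigma^\circ$
from a split space containing $U$. In all cases $\chi_{\sigma^\circ}$ is
positive and $2\sigma^\circ=d\,\HH$. The tower $\bt^\circ$ of
$\sigma^\circ$ is the \emph{anti-split} tower of \cite[Section 4]{SZ}.

If $V_0$ is anisotropic, then the anisotropic kernel of
$V^\circ\oplus V_0$ is the orthogonal complement in $V^\circ$ of the
negative of $V_0$. Therefore
\begin{equation}\label{witt}
 \dim\sigma_1+\dim\sigma_2=2\rank\sigma_1+2\rank\sigma_2+d
 \qquad\text{if }\sigma_1-\sigma_2\in\bt^\circ.
\end{equation}

\subsection{First occurrence and the conservation relations}

An irreducible admissible representation $\pi$ of $\oGb(U)$
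\emph{occurs} in $\sigma$ if
$\Hom_{\oGb(U)}(\omega_{U,\sigma},\pi)\ne0$. It then occurs in
$\sigma+\HH$ too, since $\CS(U)$ has the trivial representation as a
quotient. For a Witt tower $\bt$, put
\[
 \mathrm n_\bt(\pi):=\inf\{\dim\sigma\mid\sigma\in\bt,\
 \pi\text{ occurs in }\sigma\}.
\]

\begin{thm}[Sun--Zhu]\label{main}
Suppose that $\bt_1-\bt_2=\bt^\circ$. Every irreducible admissible
representation $\pi$ of $\oGb(U)$ which is genuine for these towers
satisfies
\[
 \mathrm n_{\bt_1}(\pi)+\mathrm n_{\bt_2}(\pi)=2\dim U+d.
\]
\end{thm}

\noindent{\bf Remarks}: (a) Before \cite{SZ}, the theorem was known for
supercuspidal $\pi$ \cite{KR2,Mi}. The inequality ``$\geq$'' was known
for orthogonal-symplectic pairs \cite{Ra,KR2} and for unitary pairs
\cite{GG}.

(b) The proof in \cite{SZ} (see also the lectures \cite{Zh}) rests on
the structure of degenerate principal series, which was determined
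family by family in \cite{KR1,KS,Ya}. It also uses the theory of local
zeta integrals, Rallis's theorem on coinvariants, and an analysis of the
null cone in $U^{\dim U-1}$.

(c) Droschl \cite{Dr} obtained another proof by establishing a
multiplicity one conjecture of \cite{KR2}. It uses Howe duality for
pairs of type II and the MVW-involution, and it does not cover the
metaplectic and quaternionic groups.

(d) The proof below quotes none of the results in (a)--(c), and it
covers every case of Theorem \ref{main}. The archimedean counterparts in
\cite[Section 7]{SZ} are separate theorems, and we do not treat them.

\medskip

The article is arranged as follows. Section \ref{about} reduces the
theorem to two propositions and explains the method. Section \ref{prel}
recalls the standard tools. Sections \ref{occ} and \ref{nonocc} prove
the two propositions.

\section{Outline of the proof of Theorem \ref{main}}\label{about}

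\subsection{Reduction to two propositions}

Put $n:=\dim U$. For $n=0$ the theorem is \eqref{witt}, so let $n\geq1$.

\begin{prp}\label{A}
Let $\sigma_1-\sigma_2\in\bt^\circ$ and
$\dim\sigma_1+\dim\sigma_2=2n+d-2$. Then every irreducible admissible
$\pi$ which is genuine for $\sigma_1$ occurs in $\sigma_1$ or in
$\sigma_2$.
\end{prp}

\begin{prp}\label{B}
The trivial representation of $\oGb(U)$ does not occur in
$\sigma^\circ+(n-1)\HH$.
\end{prp}

The passage from these to the theorem is that of
\cite[Section 2.1]{SZ}. Taking one of the $\sigma_i$ non-effective in
Proposition \ref{A} shows that the first occurrence indices are finite.
Taking $\sigma_2\in\bt_2$ of dimension $\mathrm n_{\bt_2}(\pi)-2$, and
arguing likewise for the contragredient $\pi^\vee$, we get
\[
 \mathrm n_{\bt_1}(\pi)+\mathrm n_{\bt_2}(\pi)\leq2n+d,\qquad
 \mathrm n_{-\bt_1}(\pi^\vee)+\mathrm n_{-\bt_2}(\pi^\vee)\leq2n+d.
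\]
If $\pi$ occurs in $\sigma$ and $\pi^\vee$ occurs in $\sigma'$, then the
trivial representation occurs in $\sigma+\sigma'$. Since
$-\bt^\circ=\bt^\circ$, Proposition \ref{B} gives
\[
 \mathrm n_{\bt_1}(\pi)+\mathrm n_{-\bt_2}(\pi^\vee)\geq2n+d,\qquad
 \mathrm n_{\bt_2}(\pi)+\mathrm n_{-\bt_1}(\pi^\vee)\geq2n+d.
\]
The left sides in the two displays have the same sum, so equality holds
throughout.

\subsection{The method and its sources}

We keep the doubling framework of \cite{PSR,KR2,SZ}. The representation
$\pi$ is a quotient of a degenerate principal series $I(\sigma_1)$ of
the doubled group, and $I(\sigma_1)$ contains an image $Q(\sigma_1)$ of
the oscillator representation. Sun and Zhu then quote the identification
of $C=I(\sigma_1)/Q(\sigma_1)$ with $Q(\sigma_2)$.

Our main observation is that $C$ need not be identified. After the
doubled space is enlarged slightly, a copy of $\mathrm{SL}_2(\rF)$
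commutes with $\oG(U)$. If $\dim\sigma_2>0$, its torus acts
non-trivially on the relevant coinvariants, and hence so does its
unipotent subgroup. A non-zero Fourier coefficient then splits off an
oscillator representation and leaves a quotient of the same kind as $C$,
with a smaller $\sigma_2$. This gives an induction, provided that $\pi$
is replaced by an arbitrary smooth representation.

The individual computations have well-known ancestors. Fourier analysis
on the big cell and Jacquet modules of $I(\sigma)$ appear in \cite{KR1}.
The Fourier--Jacobi modules of degenerate principal series go back to
Ikeda \cite{Ik}; see also \cite[Section 2.3]{At}. Weissman \cite{We} and
Hanzer--Savin \cite{HS} used them to study such series inductively.
Extracting oscillator representations from small representations is the
idea behind Howe's theory of rank \cite{Ho}.

For Proposition \ref{B} we use Rallis's idea \cite{Ra}, also followed in
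\cite{SZ}, of playing homogeneity against the Fourier transform. We
apply it to one vector variable instead of $n-1$. The punctured null
cone is then a single orbit, and the induction hypothesis supplies the
homogeneity through the simplest case of Kudla's filtration \cite{Ku1}.

\section{Preliminaries}\label{prel}

\subsection{Conventions and standard tools}

Put $c:=\dim_\rF\rD$. In each of the five cases, the
$-\epsilon$-Hermitian elements of $\rD$ form an $\rF$-space of dimension
$cd/4$. Put $e:=2$ in the orthogonal case and $e:=1$ otherwise. Non-zero
$-\epsilon$-Hermitian $e\times e$ matrices exist, and all of them are
invertible.

Compact induction $\ind$ is unnormalized, and a group in a subscript
denotes coinvariants. We use Witt's extension theorem, the fact that
Jacquet modules of irreducible representations have finite length, and
the following facts on totally disconnected groups and spaces
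(\cite{BZ}, \cite[1.4]{Be}).
\begin{itemize}
\item \emph{Frobenius reciprocity.} One has
$(\ind_B^G\rho)_G=(\rho\otimes\delta)_B$ for a positive character
$\delta$, which is trivial if $B$ and $G$ are unimodular.
\item \emph{Localization.} Given an equivariant sheaf on $Y$ and an
invariant continuous map $Y\to Y'$, if no fiber of this map carries a
non-zero invariant distribution, then neither does $Y$.
\item \emph{Twisted coinvariants.} Let $Z$ be a finite dimensional
$\rF$-space. Taking coinvariants twisted by a character of $Z$ is exact
on smooth representations. If they vanish for all characters, the
representation is zero. If they vanish for all non-trivial characters,
$Z$ acts trivially.
\end{itemize}

\subsection{The mixed model}\label{mixed}

Consider an $\epsilon$-Hermitian space $X\oplus U_0\oplus X^*$, where
$X$ and $X^*$ are dual totally isotropic subspaces of dimension $k$,
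both orthogonal to $U_0$. Let $N$ be the unipotent radical of the
stabilizer of $X$, and let $Z\subset N$ be the subgroup fixing $U_0$
pointwise. For $a\in\rF^\times$, let $m(a)\in\oGb(X\oplus X^*)$ be an
element acting by $a$ on $X$ and by $a^{-1}$ on $X^*$. Write
$\beta_\sigma(a):=\chi_\sigma(m(a))$, computed for the Lagrangian $X$ of
$X\oplus X^*$. Thus
\[
 \abs{\beta_\sigma(a)}=\abs a^{ck\dim\sigma/2}.
\]

Let $\sigma$ be effective, with space $V$. A basis of $X^*$ identifies
$X^*\otimes V$ with $V^k$. The oscillator representation is realized on
$\CS(V^k,\omega_{U_0,\sigma})$ \cite[Chapter 2]{MVW}. The group
$X^*\otimes V$ acts by translations, $y\in X\otimes V$ multiplies
$\Phi(x)$ by $\psi(2\la x,y\ra)$, the group $\oGb(U_0)$ acts on the
values, and
\begin{equation}\label{model}
 (m(a)\Phi)(x)=\beta_\sigma(a)\Phi(ax),\qquad
 (\nu\Phi)(x)=\eta_x(\nu)\Phi(x)\quad(\nu\in N).
\end{equation}
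Here $\eta_x:N\to\oH(U_0\otimes V)$ is the homomorphism
\[
 \eta_x(\nu):=(u,\la x,y\ra),\quad\text{where }
 \nu^{-1}x=x+u+y,\ \ u\in U_0\otimes V,\ \ y\in X\otimes V.
\]
As $\nu$ varies, $u$ runs over $U_0\otimes\operatorname{span}(x)$. On
$Z$, the operator $\eta_x$ is a character $\psi_T$ which depends only on
the Gram matrix $T=\mu(x)$ of $x$. The map $T\mapsto\psi_T$ identifies
the $-\epsilon$-Hermitian $k\times k$ matrices with the dual group of
$Z$. We write $M_T$ for the $(Z,\psi_T)$-coinvariants of $M$.

Call $x\in V^k$ \emph{regular} if its entries are linearly independent.
On the regular set $\mu$ is a submersion, and by Witt's theorem its
non-empty fibers are $\oG(V)$-orbits.

\section{Degenerate principal series and occurrence}\label{occ}

Let $U^-$ be $U$ with the negated form. Put $W_n:=U\oplus U^-$, and
obtain $W_{n+1}\subset W_{n+2}$ by adding hyperbolic planes. Every
element of $\widehat\CW_U$ is the sum of a character of $\oG(U)$ and a
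restriction from $W_{n+2}$. After twisting $\pi$, it therefore suffices
to prove Proposition \ref{A} for such restrictions. In this section
$\sigma,\tau,\ell$ denote elements of $\widehat\CW_{W_{n+2}}$.

For a split subspace $W$ with a Lagrangian $\Lambda$, put
\[
 I_W(\sigma):=\ind_{\oPb(\Lambda)}^{\oGb(W)}\chi_\sigma,\qquad
 Q_W(\sigma):=\{f_\phi\mid\phi\in\omega_{W,\sigma}\}\subset I_W(\sigma),
\]
where $f_\phi(g):=\lambda_\Lambda(g\phi)$. Up to isomorphism this pair
does not depend on $\Lambda$. Through $g\mapsto g^{-1}\Lambda$, the
elements of $I_W(\sigma)$ are sections of a line bundle on the variety
of Lagrangians. The stabilizer of each Lagrangian acts on the fiber by
its character $\chi_\sigma$.

If $\dim W=2r$, the modulus character of $\oPb(\Lambda)$ is
$\abs{\det_\rF}^{r-1+d/2}$. Hence
\begin{equation}\label{dens}
 I_W(\sigma^\circ+(r-1)\HH)\text{ is the space of smooth densities on
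 this variety.}
\end{equation}

\subsection{An open orbit}\label{open}

Let $W^+=X\oplus W\oplus X^*$ be as in Section \ref{mixed}, with $W$
split and possibly zero. Realize $I^+:=I_{W^+}(\sigma)$ by means of the
Lagrangian $\Lambda\oplus X^*$. The Lagrangians $\Lambda'$ with
$\Lambda'\cap X=0$ form one open orbit of $J:=\oGb(W)N$. Indeed such a
$\Lambda'$ projects onto $X^*$, so an element of $N$ moves it to a
Lagrangian containing $X^*$. The stabilizer of $\Lambda\oplus X^*$ in
$J$ is $\oPb(\Lambda)N_\Lambda$, where
$N_\Lambda\cong\Hom_\rD(X^*,\Lambda)$.

Let $I^+_0\subset I^+$ consist of the sections which vanish off this
orbit. The map
\[
 f\mapsto f_T,\qquad f_T(j):=\int_Zf(zj)\psi_T(z)^{-1}\,dz\quad(j\in J),
\]
identifies $(I^+_0)_T$ with
\[
 E_T:=\ind_{\oPb(\Lambda)N_\Lambda Z}^{J}(\chi_\sigma\otimes1\otimes\psi_T).
\]
If $\sigma$ is effective, then for $x\in V^k$ and
$\phi\in\omega_{W,\sigma}$ we put
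\[
 h_{x,\phi}(\nu g):=\lambda_\Lambda(\eta_x(\nu)g\phi),
 \qquad\nu\in N,\ g\in\oGb(W).
\]

\begin{lem}\label{coef}
Let $\Phi$ run over the elements of $\CS(V^k,\omega_{W,\sigma})$
supported on the regular set. Then $f_\Phi\in I_0^+$. For each $T$, the
functions $(f_\Phi)_T$ span the same space as the functions $h_{x,\phi}$
with $x$ regular and $\mu(x)=T$.
\end{lem}

\begin{proof}
Suppose that $0\ne\xi\in\Lambda'\cap X$. The group $\xi\otimes V$ fixes
$\lambda_{\Lambda'}$, and it acts by a non-trivial character at every
regular $x$. Hence $\lambda_{\Lambda'}(\Phi)=0$, which shows that
$f_\Phi\in I_0^+$.

Since $\lambda_{\Lambda\oplus X^*}(\Phi)=\int\lambda_\Lambda(\Phi(x))\,dx$,
we have $f_\Phi=\int h_{x,\Phi(x)}\,dx$ on $J$. The integrand transforms
under $Z$ by $\psi_{\mu(x)}$. As $\mu$ is a submersion, Fourier
inversion gives
\[
 (f_\Phi)_T=\int_{\mu(x)=T}h_{x,\Phi(x)}\,d_Tx,
\]
with a positive smooth measure $d_Tx$ on the regular part of the fiber.

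The group $\oG(V)$ acts smoothly on $\omega_{W,\sigma}$, by linear
substitutions in the Schr\"odinger model. This action commutes with
$\oGb(W)$ and fixes $\lambda_\Lambda$, so
$h_{\gamma x,\gamma\phi}=h_{x,\phi}$ for $\gamma\in\oG(V)$. Since the
regular part of the fiber is one orbit, $x\mapsto h_{x,\phi}$ is locally
constant on it. The last integral is therefore a finite sum. It is a
positive multiple of $h_{x,\phi}$ when $\Phi$ is $\phi$ times the
characteristic function of a small neighborhood of $x$.
\end{proof}

\subsection{The complementary quotients}

For $r=n,n+1,n+2$, put
\[
 \tau^{(r)}:=\tau+\sigma^\circ+(r-1-\dim\tau)\HH,\qquad
 C_r(\tau):=I_{W_r}(\tau^{(r)})/Q_{W_r}(\tau^{(r)}).
\]
Thus $\dim\tau+\dim\tau^{(r)}=2r+d-2$. We apply Lemma \ref{coef} three
times, with $k=n$, $k=1$ and $k=e$.

\begin{lem}\label{base}
If $\tau$ is not effective, then $C_n(\tau)=0$. If $\tau$ is effective
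of dimension $0$, then $C_n(\tau)$ is a quotient of the character
$\omega_{W_n,\tau}$.
\end{lem}

\begin{proof}
Take $W^+=W_n$, $W=0$ and $\sigma=\tau^{(n)}$, and write $Q$ for
$Q_{W_n}(\sigma)$. The open orbit is a big cell, $I_0^+=\CS(Z)$, and
each $E_T$ is a line. By Lemma \ref{coef}, $(I_0^+/(I_0^+\cap Q))_T=0$
whenever $T$ is the Gram matrix of a regular tuple in the space $V$ of
$\sigma$. Recall that a possibly degenerate space of dimension $j$
embeds isometrically in the sum of $j$ hyperbolic planes.

If $\tau$ is not effective, then $\rank\sigma\geq n$ by \eqref{witt}, so
every $T$ is such a Gram matrix. Hence $I_0^+\subset Q$. The translates
of the big cell cover the variety, so $Q=I^+$.

For the second assertion we may twist and assume that $\tau=0$. Then
$\sigma=\sigma^\circ+(n-1)\HH$. A form $T\ne0$ is the orthogonal sum of
a non-degenerate form of dimension $e$ and a form of dimension $n-e$.
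The first embeds in the space of $\sigma^\circ+(e-1)\HH$, and the second
in that of $(n-e)\HH$. So $Z$ acts trivially on $I_0^+/(I_0^+\cap Q)$.
In terms of \eqref{dens}, $Q$ contains every density of total mass zero
which is supported in the big cell or in one of its translates.

Outside the orthogonal case these cells are dense, so any two of them
meet. By a partition of unity, $Q$ then contains all densities of total
mass zero, as required.

In the orthogonal case each cell is dense in one of the two families of
Lagrangians. So $Q$ contains the kernel of the map $I^+\to1\oplus\sgn$
given by the masses of the two families. For $\phi\in\CS(W_n^{n-1})$
with $\phi\geq0$ and $\phi(0)>0$, the density
\[
 f_\phi(g)=\sgn(g)\int_{(X^*)^{n-1}}\phi(g^{-1}y)\,dy
\]
has masses of opposite signs. Hence the image of $Q$ contains $\sgn$.
\end{proof}

For the rest of this section, $a$ is a uniformizer of $\rF$.

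\begin{lem}\label{const}
Let $r\in\{n,n+1\}$ and $\dim\tau\leq\dim\tau^{(r)}$, and write
$W_{r+1}=X\oplus W_r\oplus X^*$. There is a $\oGb(W_r)$-equivariant
surjection $A:C_{r+1}(\tau)\to C_r(\tau)$ such that
$A\circ m(a)=\alpha A$, where $\abs\alpha=\abs a^{c\dim\tau/2}$.
\end{lem}

\begin{proof}
Take $W=W_r$ and $\sigma=\tau^{(r+1)}=\tau^{(r)}+\HH$. We have
$N_\Lambda Z\backslash N\cong W/\Lambda$, on which $\oPb(\Lambda)$ acts
with modulus $\chi_\HH^{-1}$. Hence
\[
 (A_0f)(g):=\int_{N_\Lambda\backslash N}f(\nu g)\,d\nu
\]
defines an equivariant surjection $A_0:I_0^+\to I_W(\sigma-\HH)$. The
element $m(a)$ acts on $X^*$ by $a^{-1}$, and conjugation by it
multiplies the measure on $N_\Lambda\backslash N$ by
$\abs a^{cr+cd/2}$. Therefore $A_0\circ m(a)=\alpha A_0$, with
\[
 \abs\alpha=\abs a^{c(2r+d-\dim\sigma)/2}=\abs a^{c\dim\tau/2}.
\]

The Lagrangians outside the open orbit contain $X$. They are fixed by
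$m(a)$, which acts on their fibers by $\beta:=\beta_\sigma(a)$. We may
thus define
\[
 Af:=A_0(m(a)f-\beta f),\qquad f\in I^+.
\]
This map is equivariant and satisfies $A\circ m(a)=\alpha A$. It equals
$(\alpha-\beta)A_0$ on $I_0^+$. Since $\dim\sigma>\dim\tau$, we have
$\alpha\ne\beta$, so $A$ is surjective.

It remains to show that $Af_\Phi\in Q_W(\sigma-\HH)$ for all $\Phi$. By
\eqref{model}, $m(a)\Phi-\beta\Phi$ vanishes at $0$, so it is supported
on the regular set. By Lemma \ref{coef} with $T=0$, $Af_\Phi$ is a
linear combination of functions
\begin{equation}\label{fn}
 g\mapsto\int_{W/\Lambda}\lambda_\Lambda\bigl((w\otimes x,0)\,g\phi\bigr)\,dw,
\end{equation}
with $x\in V$ non-zero and isotropic. A hyperbolic plane through $x$
gives $\omega_{W,\sigma}=\omega_{W,\sigma-\HH}\otimes\CS(W)$. On the
second factor, $W\otimes x$ acts by translations and $\lambda_\Lambda$
is integration over $\Lambda$. So for $\phi=\phi'\otimes\varphi$ the
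function \eqref{fn} is $(\int_W\varphi)f_{\phi'}$, which lies in
$Q_W(\sigma-\HH)$.
\end{proof}

\begin{lem}\label{fj}
Write $W_{n+e}=X\oplus W_n\oplus X^*$, and let $T\ne0$. Let $\ell$ be an
effective element whose space $L$ has a basis $x$ with Gram matrix $T$.
Then $C_{n+e}(\tau)_T$ is a $\oGb(W_n)$-equivariant quotient of
$C_n(\tau-\ell)\otimes\omega_{W_n,\ell}$.
\end{lem}

\begin{proof}
Take $W=W_n$ and $\sigma=\tau^{(n+e)}$, so that
$\sigma-\ell=(\tau-\ell)^{(n)}$.

The group $Z$ fixes every Lagrangian $\Lambda'$ which contains a
non-zero vector $\xi\in X$. If $e=1$, this holds because
$\Lambda'\subset X^\perp$. If $e=2$, then $z-1$ is a multiple of the
skew endomorphism $\xi\wedge\xi'$, where $\xi,\xi'$ is a basis of $X$,
and it maps $\xi^\perp$ into $\xi\rF$. Being unipotent, $Z$ acts
trivially on the fibers at these Lagrangians, and hence on $I^+/I^+_0$.
Thus $(I^+)_T=E_T$.

The map $\phi\mapsto h_{x,\phi}|_N$ identifies $\omega_{W,\ell}$ with
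its Schr\"odinger model $\ind_{N_\Lambda Z}^N(1\otimes\psi_T)$. Letting
$N$ act on $\omega_{W,\ell}$ through $\eta_x$, we obtain
\[
 \ind_{\oPb(\Lambda)N_\Lambda Z}^{\oPb(\Lambda)N}
 (\chi_\sigma\otimes1\otimes\psi_T)
 \cong\chi_{\sigma-\ell}\otimes\omega_{W,\ell}.
\]
Since $\omega_{W,\ell}$ is a representation of all of $J$, induction in
stages gives an isomorphism
\[
 I_W(\sigma-\ell)\otimes\omega_{W,\ell}\to E_T,\qquad
 f\otimes\phi\mapsto\bigl(\nu g\mapsto f(g)h_{x,\phi}(\nu g)\bigr).
\]
If $\sigma-\ell$ is effective, this isomorphism sends
$f_{\phi'}\otimes\phi$ to $h_{x,\phi'\otimes\phi}$, which lies in the
image of $Q_{W^+}(\sigma)$ by Lemma \ref{coef}. Otherwise
$Q_W(\sigma-\ell)=0$. In both cases the lemma follows.
\end{proof}

\subsection{The induction}

Put $G:=\oGb(U)$, a subgroup of $\oGb(W_n)$. The next proposition takes
the place of the structure theory of degenerate principal series.

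\begin{prp}\label{desc}
Suppose that $\dim\tau\leq\dim\tau^{(n)}$. For every smooth
representation $\rho$ of $G$,
\[
 (C_n(\tau)\otimes\rho)_G\ne0\quad\text{implies}\quad
 (\omega_{W_n,\tau}\otimes\rho)_G\ne0.
\]
\end{prp}

\begin{proof}
Lemma \ref{base} settles the cases with $\dim\tau\leq0$. Let
$\dim\tau>0$ and argue by induction. Write
$W_{n+e}=X\oplus W_n\oplus X^*$, with $X$ spanned by isotropic vectors
of the added planes. Then
\[
 M:=(C_{n+e}(\tau)\otimes\rho)_G
\]
is a smooth representation of $\oGb(X\oplus X^*)$. By Lemma \ref{const},
applied $e$ times, $M$ has the non-zero quotient
$(C_n(\tau)\otimes\rho)_G$, on which $m(a)$ acts by a scalar of absolute
value $\abs a^{ce\dim\tau/2}\ne1$. So $m(a)^2$ acts non-trivially on
$M$.

For $1\ne z\in Z$, the map $z-1:X^*\to X$ is bijective. Identifying
$X^*$ with $X$ by this map embeds $\mathrm{SL}_2(\rF)$ in
$\oG(X\oplus X^*)$. Its upper unipotent subgroup lies in $Z$, and
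$\operatorname{diag}(a,a^{-1})$ is the image of $m(a)$. As
$\mathrm{SL}_2(\rF)$ is generated by unipotent elements, $m(a)^2$ lies
in the subgroup generated by the conjugates of $Z$. Hence $Z$ acts
non-trivially on $M$, and $M_T\ne0$ for some $T\ne0$.

Lemma \ref{fj} now gives
\[
 (C_n(\tau-\ell)\otimes\omega_{W_n,\ell}\otimes\rho)_G\ne0.
\]
Apply the induction hypothesis to $\tau-\ell$ and the representation
$\omega_{W_n,\ell}\otimes\rho$. It shows that
$(\omega_{W_n,\tau-\ell}\otimes\omega_{W_n,\ell}\otimes\rho)_G\ne0$. In
particular $\tau-\ell$ is effective, so that
$\omega_{W_n,\tau-\ell}\otimes\omega_{W_n,\ell}=\omega_{W_n,\tau}$.
\end{proof}

\subsection{Doubling and the proof of Proposition \ref{A}}

The following lemma is well known: one takes the leading term of the
doubling zeta integral \cite{PSR,KR2}. For completeness we give that
argument in an algebraic form, which needs no analytic continuation.

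\begin{lem}\label{zeta}
If $\rho$ is an irreducible admissible representation of $G$ which is
genuine for $\sigma$, then $(I_{W_n}(\sigma)\otimes\rho)_G\ne0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the diagonal of $U\oplus U^-$. Choose a lattice norm on
$\bigwedge_\rF^{cn}W_n$ and a vector $\xi$ of norm $1$ in the line
$\bigwedge_\rF^{cn}\Lambda$. Define $v:\oGb(W_n)\to\Z$ by
$\|g^{-1}\xi\|=\abs a^{-v(g)}$. For $p\in\oPb(\Lambda)$, $v(p)$ is the
valuation of $\det_\rF(p|_\Lambda)$, and $v(pg)=v(p)+v(g)$. Put
\[
 R:=\C[t,t^{-1}],\qquad
 I_R:=\ind_{\oPb(\Lambda)}^{\oGb(W_n)}(\chi_\sigma t^v)
 =R\otimes t^vI_{W_n}(\sigma).
\]
Then $I_R/(t-1)I_R=I_{W_n}(\sigma)$.

For $g\in G$, the Pl\"ucker coordinates of $g^{-1}\xi$ include the
matrix entries of $g^{-1}$, up to constants. So the sets
$\{g\in G\mid v(g)\leq i\}$ are compact. Fix a non-zero functional
$\theta$ on $\rho$. Integrating coefficient by coefficient, we get a
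$G$-invariant $R$-linear map
\[
 \zeta:I_R\otimes\rho\to\C((t)),\qquad
 f\otimes u\mapsto\int_Gf(g)\,\theta(gu)\,dg.
\]

Stratify the Lagrangians $\Lambda'$ by $j=\dim(\Lambda'\cap U)$. This
filters $I_R$, and the graded pieces $B_j$ are the spaces of compactly
supported sections on the strata. The group $\oG(U)$ acts simply
transitively on the open stratum $j=0$. As $\rho$ is genuine,
$\zeta(B_0\otimes\rho)=R$.

Let $j>0$ index a non-empty stratum, and fix a totally isotropic
$X\subset U$ of dimension $j$, with stabilizer $P\subset G$. Then
$B_j=\ind_P^GB_X$, where $B_X$ is the space of compactly supported
sections on $\{\Lambda'\mid\Lambda'\cap U=X\}$. The group $N$ and the
element $m(a)$ attached to $X$ fix each of these Lagrangians. So $N$ acts
trivially on $B_X$, and $m(a)$ acts by $\beta_\sigma(a)t^{cj}$. By
Frobenius reciprocity,
\[
 (B_j\otimes\rho)_G=(B_X\otimes\rho_N\otimes\delta)_P.
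\]
The element $m(a)^{-2}$ is central in the Levi subgroup, so on the
finite length module $\rho_N\otimes\delta$ it is annihilated by a
non-zero polynomial $b_j$. Hence $(B_j\otimes\rho)_G$ is annihilated by
the non-zero element $b_j(\beta_\sigma(a)^2t^{2cj})$ of $R$.

If $b$ is the product of these elements, the image of $\zeta$ lies
between $R$ and $b^{-1}R$. It is thus a free $R$-module of rank one.
Reducing modulo $t-1$ gives a $G$-invariant surjection
$I_{W_n}(\sigma)\otimes\rho\to\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
By symmetry we may assume that $\dim\sigma_2\leq\dim\sigma_1$. Note that
$\sigma_1=\sigma_2^{(n)}$. By Lemma \ref{zeta} and the right exactness
of coinvariants,
\[
 (Q_{W_n}(\sigma_1)\otimes\pi^\vee)_G\ne0\quad\text{or}\quad
 (C_n(\sigma_2)\otimes\pi^\vee)_G\ne0.
\]
By the definition of $Q$ in the first case, and by Proposition
\ref{desc} in the second, $(\omega_{W_n,\sigma_i}\otimes\pi^\vee)_G\ne0$
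for some $i$. By \eqref{res}, the restriction of $\omega_{W_n,\sigma_i}$
to $G$ is a multiple of $\omega_{U,\sigma_i}$. So $\pi$ occurs in
$\sigma_i$.
\end{proof}

\section{Non-occurrence of the trivial representation}\label{nonocc}

We prove Proposition \ref{B} by induction on $n$. It holds for $n=0$,
because $\sigma^\circ-\HH$ is not effective. The oscillator
representations below factor through the isometry groups, and we now
write $G:=\oG(U)$.

\subsection{Dimension one}

Let $n=1$. In the orthogonal case the assertion is that $\sgn\ne1$.
Otherwise $d>0$ and, as in \cite{SZ}, we pass to $W=U\oplus U^-$, with
its diagonal $\Lambda$. The group $G$ is compact and acts transitively
on the Lagrangians of $W$.

Suppose that the trivial representation occurs. Then
$\omega_{U,\sigma^\circ}$ has a $G$-fixed vector $\phi\ne0$. The left
kernel of the pairing $\lambda_\Lambda$ on
$\omega_{U,\sigma^\circ}\otimes\omega_{U^-,\sigma^\circ}$ is stable
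under $\oH(U\otimes V^\circ)$, hence zero. Choose $\phi'$ with
$\lambda_\Lambda(\phi\otimes\phi')\ne0$. By \eqref{dens},
$f_{\phi\otimes\phi'}$ is a non-zero $G$-invariant density, so its total
mass is non-zero.

Thus $\Phi\mapsto\int f_\Phi$ is a non-zero $\oG(W)$-invariant
functional on $\omega_{W,\sigma^\circ}=\CS(V^\circ)$. Since $V^\circ$ is
anisotropic, invariance under $Z$ makes it a multiple of evaluation at
$0$. By \eqref{model} it is then not invariant under $m(a)$ for
$\abs a\ne1$, a contradiction.

\subsection{Stabilizers of a vector}

Let $n\geq2$, and put
\[
 \sigma=(V,\omega):=\sigma^\circ+(n-2)\HH,\qquad
 s:=\frac{c\dim\sigma}2=c(n-2)+\frac{cd}2.
\]
Write $G_u$ for the stabilizer of $u\in U$.

\begin{lem}\label{stab}
Let $\theta$ be a $G_u$-invariant functional on $\omega$.
\begin{itemize}
\item[(a)] If $\la u,u\ra\ne0$, then $\theta=0$.
\item[(b)] If $u\ne0$ is isotropic, then
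$\theta\circ m(a)=\abs a^s\theta$ for all $a\in\rF^\times$, where $m(a)$
is attached to $X=u\rD$.
\item[(c)] If $u=0$, then $\theta=0$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) we have $G_u=\oG(u^\perp)$ and $\dim u^\perp=n-1$. So (a) follows
from \eqref{res} and the induction hypothesis.

In (b), write $U=X\oplus U_0\oplus X^*$. The group $G_u=\oG(U_0)N$ acts
on $\omega=\CS(V,\omega_{U_0,\sigma})$ without moving the points of $V$.
At a non-isotropic $x\in V$, the group $Z$ acts by a non-trivial
character. At an isotropic $x\ne0$, the group $N$ acts on
$\omega_{U_0,\sigma}=\omega_{U_0,\sigma-\HH}\otimes\CS(U_0)$ through all
translations of $U_0$, with coinvariants $\omega_{U_0,\sigma-\HH}$.
Since $\dim U_0=n-2$, these carry no non-zero $\oG(U_0)$-invariant
functional, by the induction hypothesis. By localization, $\theta$
factors through evaluation at $x=0$. As $\chi_\sigma$ is positive,
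\eqref{model} gives (b).

Part (c) follows from (a), except in the symplectic case. There $s>0$,
and it follows from (b).
\end{proof}

\subsection{Homogeneity and the Fourier transform}

Let $\mathcal E$ be the space of $G$-invariant functionals on
$\omega_{U,\sigma+\HH}=\CS(U,\omega)$. We must show that $\mathcal E=0$.
Put $\Phi_a(y):=\Phi(ya)$ for $a\in\rF^\times$. We claim that
\begin{equation}\label{hom}
 \Xi(\Phi_a)=\Xi(\Phi)\qquad\text{for all }\Xi\in\mathcal E
 \text{ and }\Phi\in\CS(U,\omega).
\end{equation}
The difference of the two sides defines an element of $\mathcal E$. By
Lemma \ref{stab}(c), it suffices to show that it vanishes when
$\Phi(0)=0$.

On $U\setminus\{0\}$, the non-empty fibers of $y\mapsto\la y,y\ra$ are
$G$-orbits with unimodular stabilizers. By Lemma \ref{stab}(a),
Frobenius reciprocity and localization, the restriction of $\Xi$ to
$U\setminus\{0\}$ is supported on the set $\Gamma$ of non-zero isotropic
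vectors. If $\Gamma$ is empty, the claim follows.

Otherwise $\Gamma$ carries the invariant measure $d_\Gamma y$ induced by
Haar measures through the submersion $y\mapsto\la y,y\ra$. The target of
this map has dimension $c-cd/4$, so $d_\Gamma y$ is homogeneous of
degree
\[
 cn-2(c-cd/4)=s.
\]
By Frobenius reciprocity, for $\Phi(0)=0$ we have
\[
 \Xi(\Phi)=\int_\Gamma\theta_y(\Phi(y))\,d_\Gamma y,
\]
where the functionals $\theta_y$ on $\omega$ satisfy
$\theta_{gy}=\theta_y\circ g^{-1}$. Lemma \ref{stab}(b) gives
$\theta_{ya}=\abs a^{-s}\theta_y$. The two degrees cancel, and this
proves \eqref{hom}.

Finally, let $\mathcal F$ be the Fourier transform on $\CS(U,\omega)$
for the pairing $\psi(\operatorname{tr}_{\rD/\rF}\la y,y'\ra)$. It is
bijective, it commutes with $G$, and
$\mathcal F(\Phi_a)=\abs a^{-cn}(\mathcal F\Phi)_{a^{-1}}$. Applying
\eqref{hom} first to $\Xi\circ\mathcal F$ and then to $\Xi$, we find
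\[
 \Xi(\mathcal F\Phi)=\Xi(\mathcal F(\Phi_a))
 =\abs a^{-cn}\,\Xi(\mathcal F\Phi).
\]
Taking $\abs a\ne1$ gives $\Xi=0$. This proves Proposition \ref{B}, and
with it Theorem \ref{main}.

\end{document}
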